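\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}
\newtheorem*{xmps}{Examples}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mod}{\textrm{-Mod}}

\title{Nonlinear confluence on affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the confluence theorem of Le Stum and Quir\'os from the substitutions $x\mapsto qx+b$ to all automorphisms that move points by less than the radius of convergence, and to commuting systems of such automorphisms in any dimension. We show that confluence preserves cohomology if and only if an explicit determinant is invertible. On a curve, we compute the exact difference between the two cohomologies in terms of periodic orbits, and we characterize the difference systems that come from convergent differential systems.
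\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Over an ultrametric field, an automorphism $\sigma$ that is close to the identity preserves the discs on which the solutions of a differential system converge. These solutions then also satisfy a $\sigma$-difference system. A confluence theorem says which difference systems arise in this way, and compares the morphisms and the cohomology on the two sides.

The first such theorem is due to Yves Andr\'e and Lucia Di Vizio \cite{AD04}, for $q$-difference systems with Frobenius structure over the Robba ring. Andrea Pulita treated affinoid subsets of the line in \cite{Pul08}. In \cite{Pul17}, he defined the deformation functor for any infinitesimal automorphism of a curve and proved that it is fully faithful under a non degeneracy condition. His explicit description of the image and of a quasi-inverse concerns the affine substitutions $\sigma(x)=qx+b$. Bernard Le Stum and Adolfo Quir\'os developed in \cite{LQ17} a calculus for general $\sigma$ over an affinoid base. Their theorem 7.6 is an equivalence between convergent connections and convergent twisted connections which preserves cohomology. It requires relative dimension one, $\sigma(x)=qx+b$, and invertible $q$-integers. Pierre Hou\'edry \cite{Hou23} extended it to several variables, for the diagonal substitutions $x_i\mapsto q_ix_i$.

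We remove the restriction on the shape of $\sigma$. We attach to a twisted derivation $\delta$, such as $(\sigma-1)/(\sigma(x)-x)$, the operator
\[
\vartheta=\delta\circ\frac{\log\sigma}{\sigma-1}.
\]
This is a usual derivation, and its zeros are the only obstruction to confluence. For curves, theorems \ref{count} and \ref{main} give the following. We write $H^*_\delta(M)$ for the cohomology of $\delta:M\to M$, and $\eta\dagger$-convergent means that the radius of convergence is at least $\eta$.

\begin{thm*}
Let $K$ be an algebraically closed complete ultrametric field of characteristic zero and $A$ the algebra of a connected smooth affinoid curve, $\eta\dagger$-convergent for an \'etale coordinate $x$. Let $h\in A$ be any function with $|h|_{\sup}<\eta$ such that the automorphism $\sigma=\sum h^k\partial^k/k!$ has infinite order, and let $\delta=(\sigma-1)/h$. Then there is an equivalence
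\[
\nabla\Mod^{(\eta\dagger)}(A)\simeq\nabla_\sigma\Mod^{(\eta\dagger)}(A).
\]
Moreover, $H^0_{\dR}(M)=H^0_\delta(M)$ and there is an exact sequence
\[
0\to H^1_{\dR}(M)\to H^1_\delta(M)\to K^{\kappa\rk M}\to0,
\]
where $\kappa$ is an explicit integer that depends only on $\sigma$. If no multiplier of a periodic orbit is a root of unity, then $\kappa$ is the number of periodic orbits of length greater than $1$.
\end{thm*}

Thus the equivalence survives for nonlinear $\sigma$, but the comparison of cohomology needs a correction. The correction vanishes exactly when all the \emph{twisted integers} $(\sigma^n(x)-x)/(\sigma(x)-x)$ are invertible.

Our main result, theorem \ref{main}, holds in any relative dimension $d$ over an affinoid base. For $d$ commuting twisted derivations, we form the determinant $\Delta$ of the corresponding derivations $\vartheta_1,\dots,\vartheta_d$. We get an equivalence as soon as $\Delta$ is generically non zero on the fibres. Cohomology is preserved if and only if $\Delta$ is invertible. This contains theorem 7.6 of \cite{LQ17}, and it also compares de Rham cohomology with the group cohomology of $\mathbb Z^d$.

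We also allow the radius to vary along the Shilov boundary, in the spirit of Pulita's pointwise condition. On a curve, this describes the image of the deformation functor for every $\sigma$ of infinite order (corollary \ref{image}). A $\sigma$-module comes from a convergent connection if and only if its divided differences satisfy a growth condition at the finitely many boundary points and $\sigma^n\equiv1$ modulo $\sigma^n(x)-x$ for all $n$. The second condition is an analogue of the periodic orbit condition of Liv\v sic \cite{Liv71}.

Several of the tools are borrowed. Viewing $\sigma$ inside a Banach algebra of differential operators is the idea of \cite{LQ17}; see also \cite{AW23}. The logarithm of an automorphism and its relation with periodic points come from the work of Lubin \cite{Lub94} and Rivera-Letelier \cite{Riv03}; see also \cite{Poo14}. Proposition \ref{lazard} is a version for twisted derivations of Lazard's comparison between group and Lie algebra cohomology \cite{Laz65,RR22}. The cocycle used in theorem \ref{cohom} represents the modular class of \cite{ELW99}.

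We fix a field $K$ of characteristic zero, complete for a non trivial ultrametric absolute value, with residue characteristic $p$. We set $\omega=|p|^{1/(p-1)}$ if $p>0$ and $\omega=1$ otherwise. A finite module over a noetherian Banach $K$-algebra has a canonical Banach topology, for which submodules are closed and linear maps to Banach modules are continuous \cite[3.7]{BGR84}. We use multi-index notation, with $\partial^{[k]}=\partial^k/k!$. If $P$ is an operator and $z$ is a function, then $P(z)$ is the value of $P$ at $z$, whereas $Pz$ is a product of operators.

\section{Differential operators of finite radius}

Throughout, $R$ is an affinoid $K$-algebra and $A$ is a smooth affinoid $R$-algebra with \'etale coordinates $x_1,\dots,x_d$ and dual derivations $\partial_1,\dots,\partial_d$. A \emph{fibre component} is the quotient $B$ of $A$ corresponding to a connected component of $\mathrm{Sp}(A/\mathfrak nA)$, where $\mathfrak n$ is a maximal ideal of $R$. It is a domain on which the $\partial_j$ act.

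\begin{lem}\label{simple}
\begin{enumerate}
\item The only ideals of a fibre component $B$ that are stable under all $\partial_j$ are $0$ and $B$.
\item If $z\in A$ is non zero in every fibre component, then $z$ is injective on any finite $A$-module with a connection, integrable or not.
\end{enumerate}
\end{lem}

\begin{proof}
Since $B$ is smooth over a field of characteristic zero, a function that vanishes to exact order $n\ge1$ at a point has a derivative that vanishes to order $n-1$. This gives the first assertion. For the second one, the submodule $M'$ of elements killed by a power of $z$ is stable under the connection. The annihilator of $M'$ is therefore stable under the $\partial_j$, and it contains a power of $z$. Its image in each fibre component is the unit ideal, so it lies in no maximal ideal of $A$. Hence $M'=0$.
\end{proof}

\begin{dfn}
A \emph{radius} $\eta$ on $A$ is a finite family $(|\cdot|_y,\eta_y)_{y\in\Sigma}$ of submultiplicative $K$-algebra seminorms, whose maximum defines the topology of $A$, and of elements $\eta_y\in\mathbb R_{>0}^d$, such that
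\[
|\partial^{[k]}(z)|_y\le\eta_y^{-k}|z|_y\qquad(z\in A,\ k\in\mathbb N^d,\ y\in\Sigma).
\]
It is \emph{constant} if $\Sigma$ has one element. We then drop the index $y$.
\end{dfn}

Given a radius, we let $E$ be the space of series $P=\sum z_k\partial^{[k]}$, with $z_k\in A$, such that $|z_k|_y\eta_y^{-k}\to0$ for all $y$. We set $\|P\|_y=\max_k|z_k|_y\eta_y^{-k}$ and $\|P\|=\max_y\|P\|_y$.

\begin{prop}\label{ring}
The space $E$ is a Banach algebra that contains the ring $A[\partial]$ of differential operators as a dense subring. It acts on $A$, with $|P(z)|_y\le\|P\|_y|z|_y$. An element of $E$ is determined by its values on $K[x]$.
\end{prop}

\begin{proof}
The formula $\partial^{[k]}z\partial^{[l]}=\sum_{a+b=k}\binom{b+l}{l}\partial^{[a]}(z)\partial^{[b+l]}$ shows that each $\|\cdot\|_y$ is submultiplicative on $A[\partial]$, and $E$ is the completion of this ring. The inequality follows from the definition of a radius. Finally, the values $P(x^n)=\sum_{k\le n}\binom nk z_kx^{n-k}$ determine the $z_k$ by induction.
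\end{proof}

\begin{dfn}
An integrable connection on a finite $A$-module $M$ is \emph{$\eta$-bounded} if there is a constant $C$ such that $\|P(s)\|\le C\|P\|\|s\|$ for $P\in A[\partial]$ and $s\in M$. Then $M$ is an $E$-module by continuity.
\end{dfn}

For a constant radius, the Banach--Steinhaus theorem shows that this means $\sup_k\|\partial^{[k]}(s)\|\eta^k<\infty$ for all $s$. A fibre component is always $\eta$-bounded, being a quotient of $A$.

As in \cite{LQ17}, if $\eta$ is a real number, we call $M$ \emph{$\eta\dagger$-convergent} when $\|\partial^{[k]}(s)\|\eta'^{|k|}\to0$ for all $s\in M$ and all $\eta'<\eta$. The next lemma connects the two languages.

\begin{lem}\label{renorm}
Assume that $A$ is $\eta\dagger$-convergent. Let $g_1,\dots,g_n\in A$ and $\max_i|g_i|_{\sup}<\eta'<\eta$. Then there is a norm $|\cdot|$ on $A$ for which $(\eta',\dots,\eta')$ is a constant radius and $|g_i|<\eta'$ for all $i$.
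\end{lem}

\begin{proof}
The Taylor map $A\to A\{\xi/\eta'\}$, $z\mapsto\sum\partial^{[k]}(z)\xi^k$, is a bounded ring homomorphism. It does not increase spectral seminorms, so $|\partial^{[k]}(g_i)|_{\sup}\le|g_i|_{\sup}\eta'^{-|k|}$. Fix $\rho$ with $\max_i|g_i|_{\sup}<\rho<\eta'$. The inequality $\|\partial^{[k]}(g_i)\|\le\rho\eta'^{-|k|}$ fails for finitely many pairs $(i,k)$ only. Let $b_l$ be the corresponding elements $\partial^{[k]}(g_i)$ and $c_l$ the corresponding bounds. Since $|b_l|_{\sup}<c_l$, there is a bounded surjection $A\{T/c\}\to A$ with $T_l\mapsto b_l$. The quotient norm $\|\cdot\|'$ is at most $\|\cdot\|$, is equivalent to it, and satisfies the inequality for all $(i,k)$. We take $|z|=\max_k\|\partial^{[k]}(z)\|'\eta'^{|k|}$.
\end{proof}

\begin{rmk}
Apart from the statements about fibres and points, the construction of $E$ and the next three sections only use that $A$ is a noetherian Banach $K$-algebra with a radius, where the $\partial_j$ are commuting derivations and $(\partial_i(x_j))$ is the identity matrix. In section \ref{secbd} we apply them to complete fields.
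\end{rmk}

\section{Logarithm of a twisted derivation}

From now until the last section, we fix a radius $\eta$ on $A$.

\begin{dfn}
A pair $(h,v)\in A\times A^d$ is \emph{small} if $|hv_j|_y<\eta_{y,j}$ for all $y$ and $j$. Its \emph{automorphism} and its \emph{twisted derivation} are the elements
\[
\sigma=\sum_k(hv)^k\partial^{[k]}\quad\text{and}\quad\delta=\sum_{k\ne0}h^{|k|-1}v^k\partial^{[k]}
\]
of $E$.
\end{dfn}

Both series converge, and $\|\sigma-1\|<1$. We have $\sigma=1+h\delta$ and $\sigma(x_j)=x_j+hv_j$. The Leibniz formula gives the identities
\begin{equation}\label{leib}
\sigma z=\sigma(z)\sigma,\qquad\delta z=\delta(z)+\sigma(z)\delta\qquad(z\in A)
\end{equation}
in $E$. In particular, $\sigma$ acts on $A$ as an $R$-algebra automorphism, which is isometric for each $|\cdot|_y$.

\begin{xmps}
\begin{enumerate}
\item If $d=1$ and $v=1$, then $h=\sigma(x)-x$ and $\delta$ is the operator $\partial_\sigma$ of \cite{LQ17}. For $h=0$, it is the usual derivation.
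\item If $h=1$, then $\delta=\sigma-1$.
\item On an affinoid subdomain of affine space, an endomorphism is determined by the images of the coordinates. Hence every $R$-endomorphism with $|\sigma(x_j)-x_j|_y<\eta_{y,j}$ comes from a small pair. In the setting of \cite{LQ17}, the formula for $\sigma$ is the one given after their corollary 6.4.
\end{enumerate}
\end{xmps}

We will also need $\sigma':=1+\delta h$. By \eqref{leib}, we have $\sigma'=u\sigma$ with $u=1+\delta(h)$. Let $\mathcal O$ be the ring of power series in $T-1$ over $K$ that converge for $|T-1|<1$. Since $(\sigma'-1)^{n+1}=\delta(\sigma-1)^nh$, any $F\in\mathcal O$ can be evaluated at $\sigma$ and at $\sigma'$, and
\begin{equation}\label{swap}
F(\sigma')\delta=\delta F(\sigma),\qquad hF(\sigma')=F(\sigma)h.
\end{equation}
Taking $F=1/T$ shows that $\sigma'$ is invertible, so that $u\in A^\times$. We set
\[
L(T)=\frac{\log T}{T-1}=\sum_{n\ge0}\frac{(1-T)^n}{n+1}\in\mathcal O.
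\]

\begin{dfn}
The \emph{logarithm} of $\delta$ is $\vartheta=\delta L(\sigma)=L(\sigma')\delta$.
\end{dfn}

Thus $h\vartheta=\log\sigma$ and $\vartheta h=\log\sigma'$.

For $c\in K$ close to $0$, the pair $(h+c,v)$ is small, and the corresponding operators $\delta$ and $F(\sigma)$ depend continuously on $c$. Each of the finitely many associated primes of $A$ contains $h+c$ for at most one $c$. Therefore, in order to prove an identity whose two sides depend continuously on $h$, we may assume that $h$ is not a zero divisor. We call this \emph{cancelling $h$}.

\begin{prop}\label{log}
\begin{enumerate}
\item We have $\vartheta=\sum_j\vartheta(x_j)\partial_j$ in $E$.
\item There is an $N\ge1$ with $\|\sigma^N-1\|<\omega$. For such an $N$, the operator $L(\sigma^N)$ is invertible, with inverse a convergent power series in $\sigma^N-1$, and $N\log\sigma=(\sigma^N-1)L(\sigma^N)$.
\end{enumerate}
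\end{prop}

\begin{proof}
On $A\widehat\otimes_KA$, we have $\log(\sigma\otimes\sigma)=\log\sigma\otimes1+1\otimes\log\sigma$. Multiplication intertwines $\sigma\otimes\sigma$ with $\sigma$, so $\log\sigma$ is a derivation of $A$. Cancelling $h$, we see that $\vartheta$ is a derivation. It agrees with $\sum\vartheta(x_j)\partial_j$ on $K[x]$, and we conclude with proposition \ref{ring}.

If $p=0$, we may take $N=1$. Otherwise, iterating the bound $\|\sigma^p-1\|\le\max\{|p|\|\sigma-1\|,\|\sigma-1\|^p\}$ shows that $\sigma^{p^n}\to1$. Since $|n+1|\ge\omega^n$, we have $|L(T)-1|<1$ for $|T-1|<\omega$, and $1/L$ converges on this disc. The last formula is an identity in $\mathcal O$.
\end{proof}

\begin{dfn}
A \emph{system} is a family of $d$ small pairs $(h_i,v_i)$. We write $\sigma_i,\sigma_i',\delta_i,\vartheta_i,u_i$ for the associated objects. The \emph{determinant} of the system is
\[
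\Delta=\det(f_{ij}),\qquad f_{ij}=\vartheta_i(x_j).
\]
The system is \emph{commuting} if $\delta_i\delta_j=\delta_j\delta_i$ and $\delta_i(h_j)=0$ for $i\ne j$. It is \emph{split} if, in addition, $v_i$ is the $i$-th standard basis vector for each $i$.
\end{dfn}

The substitutions $x_i\mapsto q_ix_i$ of \cite{Hou23} give split systems. Any $d$ commuting automorphisms of small pairs give a commuting system with all $h_i=1$. If $(f^*_{ji})$ denotes the adjugate matrix of $(f_{ij})$, then
\begin{equation}\label{cramer}
\Delta\partial_j=\sum_if^*_{ji}\,\delta_iL(\sigma_i).
\end{equation}

\section{Deformation}

We fix a system, which need not be commuting. A \emph{twisted connection} on a finite $A$-module $M$ is a family of $R$-linear maps $\nabla_i:M\to M$ such that $\nabla_i(zs)=\delta_i(z)s+\sigma_i(z)\nabla_i(s)$. They are continuous, as one sees by lifting them to a finite free cover. We set $\sigma_{i,M}=1+h_i\nabla_i$. By \eqref{leib}, the action of the $\delta_i$ on an $\eta$-bounded connection is a twisted connection, which we call its \emph{deformation}.

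When the radius is constant, we let $M[[\xi]]_\eta$ be the Banach space of series $\sum s_k\xi^k$ with $s_k\in M$ and $\sup\|s_k\|\eta^k<\infty$. We make $z\in A$ act on it as multiplication by $\sum\partial^{[k]}(z)\xi^k$, and $\partial_j$ as $\partial/\partial\xi_j$. This makes $M[[\xi]]_\eta$ a Banach $E$-module, and the constant term $\ev:M[[\xi]]_\eta\to M$ is $A$-linear. No connection on $M$ is involved.

\begin{dfn}\label{twbd}
For a constant radius, a twisted connection on $M$ is \emph{$\eta$-bounded} if $\ev$ has an $A$-linear section $\Theta$ such that $\Theta\circ\nabla_i=\delta_i\circ\Theta$ for all $i$.
\end{dfn}

For a free module, this says that the twisted system has a bounded fundamental solution on the generic polydisc of radius $\eta$. We translate it into a growth condition in proposition \ref{growth}.

\begin{thm}[Deformation]\label{deform}
Assume that $\Delta$ is injective on every finite $A$-module with a connection. Then deformation is fully faithful on $\eta$-bounded connections. If the radius is constant, it is an equivalence onto the category of $\eta$-bounded twisted connections.
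\end{thm}

By lemma \ref{simple}, the hypothesis holds if $\Delta$ is non zero in every fibre component.

\begin{proof}
An $A$-linear map that commutes with the $\delta_i$ is continuous, so it commutes with the $\delta_iL(\sigma_i)$. By \eqref{cramer}, it commutes with $\Delta\partial_j$, and therefore with $\partial_j$. This proves full faithfulness.

Assume that the radius is constant. For an $\eta$-bounded connection, the Taylor map $\Theta(s)=\sum\partial^{[k]}(s)\xi^k$ is $A$-linear, horizontal and continuous. Hence it is $E$-linear, and the deformation is $\eta$-bounded.

Conversely, let $\Theta$ be as in definition \ref{twbd}. The formula $\partial_{j,M}=\ev\circ\partial_j\circ\Theta$ defines a connection on $M$, so $\Delta$ is injective on $M$. Looking at terms of lowest degree, we see that $\Delta$ is also injective on $M[[\xi]]_\eta$. The map $\pi=1-\Theta\circ\ev$ is continuous and $A$-linear, with kernel $\Theta(M)$. Thus $\Theta(M)$ is a closed $A$-submodule which is stable under the $\delta_i$. By \eqref{cramer}, it is stable under $\Delta\partial_j$. It follows that $\Delta\,\pi(\partial_j\Theta(s))=0$, and so $\partial_j\Theta(s)\in\Theta(M)$. Hence $\Theta(M)$ is a closed $E$-submodule. Transporting this structure to $M$, we obtain an $\eta$-bounded integrable connection on which $\delta_i$ acts as $\nabla_i$.
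\end{proof}

\section{Twisted integers}

We first take $d=1$ and a small pair $(h,1)$, and we write $\vartheta=f\partial$. For $n\ge1$, we define the \emph{twisted integer} $(n)_\sigma$ and the function $g_n$ by
\[
(n)_\sigma=\sum_{i=0}^{n-1}\delta(\sigma^i(x)),\qquad g_n=\sigma^n(x)-x=h\cdot(n)_\sigma.
\]
If $\sigma(x)=qx+b$ with $q,b\in R$, then $(n)_\sigma$ is the $q$-integer $(n)_q$.

Since $g_n=\sum_{i<n}\sigma^i(h)$, the pair $(g_n,1)$ is small. Its automorphism is $\sigma^n$, by proposition \ref{ring}. We write $\delta_{(n)}$ for its twisted derivation and $f_{(n)}\partial$ for the logarithm. As $\sigma^n-1=g_n\delta_{(n)}$, a geometric point of $\mathrm{Sp}\,A$ is fixed by $\sigma^n$ if and only if it is a zero of $g_n$.

The \emph{multiplier} of a fixed point $a$ of $\sigma$ is $\lambda=\partial(\sigma(x))(a)$. Since $\delta\equiv\partial$ modulo $hE$, we have $u(a)=\lambda$, and therefore $\sigma'(z)(a)=\lambda z(a)$. By \eqref{swap}, we have $(n)_\sigma=\sum_{i<n}\sigma'^i(1)$ and $f=L(\sigma')(1)$. Hence
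\begin{equation}\label{fixed}
(n)_\sigma(a)=1+\lambda+\dots+\lambda^{n-1},\qquad f(a)=L(\lambda).
\end{equation}

\begin{prop}\label{integers}
Every $(n)_\sigma$ divides $f$, and $fA=(N)_\sigma A$ when $\|\sigma^N-1\|<\omega$. The following are equivalent:
\begin{enumerate}
\item $f$ is invertible,
\item all the $(n)_\sigma$ are invertible,
\item every periodic geometric point is fixed, and no multiplier is a root of unity other than $1$.
\end{enumerate}
They hold if $\|\sigma-1\|<\omega$, and therefore always if $p=0$.
\end{prop}

\begin{proof}
Cancelling $h$, we get $\delta(1+\dots+\sigma^{n-1})=(n)_\sigma\delta_{(n)}$. Since $nL(T)=(1+\dots+T^{n-1})L(T^n)$, it follows that $nf=(n)_\sigma f_{(n)}$.

Assume that $r=\|\sigma-1\|<\omega$. We have $\|\delta\|_y\le\eta_y^{-1}$ and $|h|_y\le r\eta_y$. Thus, for $n\ge1$,
\[
|\delta(\sigma-1)^n(x)|_y=|\delta(\sigma-1)^{n-1}(h)|_y\le r^n.
\]
Hence $|f-1|_y\le r/\omega<1$ for all $y$, and $f$ is invertible. Applied to $\sigma^N$, this shows in general that $f_{(N)}$ is invertible. We obtain the first assertion and the equivalence of 1 and 2. The equivalence of 2 and 3 follows from $g_n=h\cdot(n)_\sigma$ and \eqref{fixed}.
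\end{proof}

Now let $d$ be arbitrary and the system be split. We may apply what precedes to each coordinate separately. Since $\delta_i(x_j)=0$ for $j\ne i$, the matrix $(f_{ij})$ is diagonal. Thus $\Delta$ is invertible if and only if all the $(n)_{\sigma_i}$ are. In this case we set, for a twisted connection,
\[
\nabla_i^{[0]}=1,\qquad\nabla_i^{[n]}=(n)_{\sigma_i}^{-1}\,\nabla_i\circ\nabla_i^{[n-1]},\qquad\nabla^{[k]}=\nabla_1^{[k_1]}\cdots\nabla_d^{[k_d]}.
\]
For $\sigma(x)=qx+b$, we find $\nabla^{[n]}=\nabla^n/(n)_q!$, as in definition 7.4 of \cite{LQ17}.

\begin{prop}\label{growth}
Assume that the radius is constant, the system is split and $\Delta$ is invertible. A twisted connection is $\eta$-bounded if and only if the $\nabla_i$ commute and $\sup_k\|\nabla^{[k]}(s)\|\eta^k<\infty$ for all $s\in M$.
\end{prop}

\begin{proof}
Define $\delta^{[k]}\in E$ by the same formulas. In one variable, set
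\[
P_n=\sum_{m\ge0}\mathsf s_m(g_1,\dots,g_n)\,\partial^{[n+m]},
\]
where $\mathsf s_m$ is the complete symmetric polynomial of degree $m$. For $z\in K[x]$, the value $P_n(z)$ is Newton's divided difference of $z$ at the nodes $x,\sigma(x),\dots,\sigma^n(x)$. Since $\sigma$ shifts the nodes, the recursion for divided differences and proposition \ref{ring} give $(\sigma-1)P_{n-1}=g_nP_n$. Cancelling $h$, we get $\delta P_{n-1}=(n)_\sigma P_n$. Hence $\delta^{[n]}=P_n$.

It follows, in any dimension, that $\|\delta^{[k]}-\partial^{[k]}\|\le r\eta^{-k}$ with $r=\max\|\sigma_i-1\|<1$. The left $A$-linear map $\partial^{[k]}\mapsto\delta^{[k]}$ is therefore an isometric bijection of $E$. So the $\delta^{[k]}$ are a basis of a dense left $A$-submodule $W$, and $\|\sum z_k\delta^{[k]}\|=\max|z_k|\eta^{-k}$. Together with theorem \ref{deform}, this shows that the condition is necessary.

Each $\delta^{[k]}$ is a unit times $\delta^k$, plus an $A$-linear combination of the $\delta^l$ with $|l|<|k|$. Thus $W$ is the ring generated by $A$ and the $\delta_i$, and it is free on the $\delta^k$. It is therefore presented by the twisted Leibniz rules and the relations $\delta_i\delta_j=\delta_j\delta_i$. Hence a twisted connection with commuting $\nabla_i$ is a $W$-module. Under the growth condition, the Banach--Steinhaus theorem gives $\|P(s)\|\le C\|P\|\|s\|$ for $P\in W$. The action then extends to $E$, and $M$ is the deformation of an $\eta$-bounded connection.
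\end{proof}

\section{Cohomology}

We fix a commuting system and an $\eta$-bounded connection $M$. The radius is arbitrary. By \eqref{leib}, for $i\ne j$, both $h_i$ and $\delta_i$ commute in $E$ with both $h_j$ and $\delta_j$. The same then holds for all the operators built from them.

We consider two Koszul complexes $C_\delta(M)$ and $C_\vartheta(M)$. Both have underlying space $M\otimes_K\bigwedge K^d=\bigoplus_IMe_I$, where $I\subset\{1,\dots,d\}$, and the differentials are
\[
d_\delta=\sum_i\delta_i\,e_i\wedge-,\qquad d_\vartheta=\sum_i\vartheta_i\,e_i\wedge-.
\]
We denote their cohomology by $H^*_\delta(M)$ and $H^*_\vartheta(M)$. For a split system, $H^*_\delta(M)$ is twisted de Rham cohomology. If all $h_i=1$, it is the group cohomology $H^*(\mathbb Z^d,M)$.

For $F\in\mathcal O$, let $F(S_i)$ act on $Me_I$ as $F(\sigma_i')$ if $i\in I$ and as $F(\sigma_i)$ if $i\notin I$. By \eqref{swap}, these are commuting endomorphisms of both complexes. We call a cohomology class \emph{invariant} if it is fixed by all the $S_i$. Since $T-1$ divides $F-F(1)$ in $\mathcal O$, the map $F(S_i)$ acts on invariant classes as $F(1)$.

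The equalities $\vartheta_i=L(\sigma_i')\delta_i=\delta_iL(\sigma_i)$ show that there are morphisms of complexes $\alpha:C_\delta(M)\to C_\vartheta(M)$ and $\beta:C_\vartheta(M)\to C_\delta(M)$, given on $Me_I$ by
\[
\alpha=\prod_{i\in I}L(\sigma_i'),\qquad\beta=\prod_{i\notin I}L(\sigma_i).
\]
They commute with the $S_i$, and both composites are equal to $\Pi:=\prod_iL(S_i)$.

\begin{prop}\label{lazard}
The map $\Pi$ projects $H^*_\vartheta(M)$ onto the subspace $H^*_\vartheta(M)^S$ of invariant classes. The maps $\alpha$ and $\beta$ induce inverse isomorphisms $H^*_\delta(M)\simeq H^*_\vartheta(M)^S$.
\end{prop}

\begin{proof}
Let $\iota_i$ be contraction with the $i$-th dual basis vector and $k_i=h_i\iota_i$. In the anticommutator of $k_i$ with either differential, the terms of index $j\ne i$ cancel. What remains is
\[
d_\delta k_i+k_id_\delta=S_i-1,\qquad d_\vartheta k_i+k_id_\vartheta=(S_i-1)L(S_i).
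\]
By the first formula, all of $H^*_\delta(M)$ is invariant. By the second one, $\Pi$ maps $H^*_\vartheta(M)$ into the invariant classes. Finally, $\Pi$ is the identity on invariant classes because $L(1)=1$.
\end{proof}

Let $\Omega^\bullet(M)$ be the de Rham complex of $M$ relative to $R$. The automorphism $\sigma$ of a small pair acts on it by
\[
\sigma^*(s\,dx_{j_1}\wedge\dots\wedge dx_{j_n})=\sigma(s)\,d\sigma(x_{j_1})\wedge\dots\wedge d\sigma(x_{j_n}).
\]

\begin{lem}\label{homotopy}
The map $\sigma^*$ is a morphism of complexes, homotopic to the identity.
\end{lem}

\begin{proof}
We use the classical straight line homotopy. Write $w=hv$ and choose $\tau>1$ with $\tau\|\sigma-1\|<1$. Then
\[
\phi(s)=\sum_kt^{|k|}w^k\partial^{[k]}(s)\in M\{t/\tau\}.
\]
Differentiating term by term in $x$ and $t$ gives $d\phi(s)=\sum_j\phi(\partial_js)\,d(x_j+tw_j)$. Thus $\phi$ extends, by $dx_j\mapsto d(x_j+tw_j)$, to a morphism $\phi^*$ from $\Omega^\bullet(M)$ to the de Rham complex of $M\{t/\tau\}$ in the variables $x,t$. Write $\phi^*(\gamma)=\gamma_0(t)+dt\wedge\gamma_1(t)$, and set $H(\gamma)=\int_0^1\gamma_1(t)\,dt$. This termwise integral converges because $\tau^{-n}/|n+1|\to0$. The coefficient of $dt$ in $\phi^*(d\gamma)$ is $\partial_t\gamma_0-d\gamma_1$. Hence $H(d\gamma)+dH(\gamma)=\gamma_0(1)-\gamma_0(0)=\sigma^*(\gamma)-\gamma$.
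\end{proof}

Since the $\vartheta_i=\sum_jf_{ij}\partial_j$ are commuting derivations, $C_\vartheta(M)$ is a differential graded module over the differential graded algebra $C_\vartheta(A)$. We obtain a morphism of complexes
\[
\varepsilon:\Omega^\bullet(M)\to C_\vartheta(M),\qquad s\,dx_{j_1}\wedge\dots\wedge dx_{j_n}\mapsto s\,d_\vartheta x_{j_1}\wedge\dots\wedge d_\vartheta x_{j_n}.
\]
The map $S_i$ is multiplicative, because $\sigma_i'=u_i\sigma_i$, and it commutes with $d_\vartheta$. It follows that $S_i\varepsilon=\varepsilon\sigma_i^*$. By lemma \ref{homotopy}, $\varepsilon$ sends $H^*_{\dR}(M)$ into $H^*_\vartheta(M)^S$. We define the \emph{comparison map}
\[
c=\beta\varepsilon:H^*_{\dR}(M)\to H^*_\delta(M).
\]
It is functorial in $M$. In degree zero, it is the inclusion of the spaces of solutions.

\begin{thm}\label{cohom}
The following are equivalent:
\begin{enumerate}
\item $\Delta$ is invertible,
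\item $c$ is bijective in all degrees for every $\eta$-bounded $M$,
\item $c:H^1_{\dR}(B)\to H^1_\delta(B)$ is surjective for every fibre component $B$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Delta$ is invertible, then $\varepsilon$ is an isomorphism of complexes and all classes in $H^*_\vartheta(M)$ are invariant. So 1 implies 2 by proposition \ref{lazard}. Clearly 2 implies 3.

Assume 3 and fix $B$. We must show that $\Delta$ is invertible in $B$, and we compute in this domain. By proposition \ref{lazard}, we have $\varepsilon(H^1_{\dR}(B))=H^1_\vartheta(B)^S$. As $d_\vartheta z=\varepsilon(dz)$, we obtain:
\begin{equation}\label{star}
\text{a cocycle of $C^1_\vartheta(B)$ whose class is invariant lies in $\varepsilon(\Omega^1(B))$.}
\end{equation}

We first show that $\Delta\ne0$. Otherwise, there are $b_i\in B$, say with $b_1\ne0$, such that $\sum_ib_if_{ij}=0$ for all $j$. Any element $\sum z_ie_i$ of $\varepsilon(\Omega^1(B))$ then satisfies $\sum b_iz_i=0$. Let $Z$ be the set of elements of $B$ killed by $\delta_2,\dots,\delta_d$. It is a subring, which contains $h_1$ and is stable under $\sigma_1$. For $z\in Z$, the element $ze_1$ is a cocycle of $C_\delta(B)$. Applying \eqref{star} to $\alpha(ze_1)$, we get
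\[
L(\sigma_1')(z)=0\qquad\text{for all }z\in Z.
\]
If $h_1=0$, then $\sigma_1'$ is the identity of $B$, and $z=1$ gives a contradiction. If $h_1\ne0$, we use \eqref{swap} to get $L(\sigma_1)(h_1z)=0$. The case $z=1$ gives $\log(\sigma_1)(h_1)=0$, so that $\sigma_1^N(h_1)=h_1$ for some $N\ge1$, by proposition \ref{log}. Take $z=\sigma_1(h_1)\cdots\sigma_1^{N-1}(h_1)$. Then $h_1z$ is non zero and fixed by $\sigma_1$, so $L(\sigma_1)(h_1z)=h_1z\ne0$. This is again a contradiction.

Now let $\mu=\sum_i\mu_ie_i$, where $\mu_i=\sum_j\partial_j(f_{ij})$ is the divergence of $\vartheta_i$. Since the $\vartheta_i$ commute, the Lie derivative of $\vartheta_1\wedge\dots\wedge\vartheta_d=\Delta\,\partial_1\wedge\dots\wedge\partial_d$ along $\vartheta_i$ vanishes. This reads $\vartheta_i(\Delta)=\Delta\mu_i$, or
\begin{equation}\label{modular}
d_\vartheta\Delta=\Delta\mu.
\end{equation}
As $\Delta\ne0$, it follows that $\mu$ is a cocycle. In top degree, the relation $S_i\varepsilon=\varepsilon\sigma_i^*$ says that $u_i\sigma_i(\Delta)$ is the product of $\Delta$ by the Jacobian of the automorphism $\sigma_i$. Hence $\sigma_i(\Delta)=w_i\Delta$ for a unit $w_i$. Applying $S_i$ to \eqref{modular}, we find
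\[
S_i\mu-\mu=\varepsilon(dw_i/w_i).
\]
Thus the class $(S_i-1)[\mu]$ is invariant, and is therefore fixed by $L(S_i)$. But $L(S_i)(S_i-1)$ is zero on $H^*_\vartheta(B)$. Hence $(S_i-1)[\mu]=0$ for all $i$.

By \eqref{star}, we may write $\mu=\varepsilon(\gamma)$. Since $\Delta\ne0$, the map $\varepsilon$ is injective, and \eqref{modular} gives $d\Delta=\Delta\gamma$. The non zero ideal $\Delta B$ is thus stable under the $\partial_j$. By lemma \ref{simple}, it is the unit ideal.
\end{proof}

\begin{rmk}
For $d=1$ and $v=1$, there is even an explicit isomorphism of complexes. Let $J=\sum_kh^k\partial^{[k]}/(k+1)\in E$, so that $\delta=J\partial$. Right multiplication by $\partial$ is injective on $E$, and therefore $L(\sigma')J=f$. Since $\sigma'-1=J\partial h$, we can write $L(\sigma')=1+JP$ with $P\in E$. Then $f=(1+JP)J=J(1+PJ)$. So if $f$ is invertible, then $J$ is invertible and $J^{-1}=f^{-1}L(\sigma')$. For a translation, this is the Euler--Maclaurin operator $h\partial/(e^{h\partial}-1)$.
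\end{rmk}

\section{Periodic points}

In this section, $R=K$ is algebraically closed, $d=1$ and $A$ is a domain. We fix a small pair $(h,v)$ whose automorphism $\sigma$ has infinite order, and we write $\vartheta=f\partial$. The functions $g_n=\sigma^n(x)-x$ are then non zero. Let $\ell=\log(\sigma)(x)=hf$. Proposition \ref{integers}, applied to the pair $(g_1,1)$, shows that
\begin{equation}\label{ell}
g_n\mid\ell\ \text{ for all }n,\qquad\ell A=g_NA\ \text{ if }\|\sigma^N-1\|<\omega.
\end{equation}
So the periodic points are the finitely many zeros of $\ell$.

\begin{dfn}
Let $O$ be a periodic orbit of length $n$, let $a\in O$, and let $\lambda$ be the multiplier of $\sigma^n$ at $a$. The \emph{weight} of $O$ is
\[
w(O)=\begin{cases}1&\text{if $\lambda$ is not a root of unity,}\\ \lceil\ord_a(g_{ne})/e\rceil&\text{if $\lambda$ is a root of unity of order $e$.}\end{cases}
\]
We set $\kappa=\sum_Ow(O)-\dim_KA/hA$.
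\end{dfn}

Assume that no multiplier is a root of unity. Then $\kappa$ is the number of periodic orbits if $\delta=\sigma-1$, and the number of those of length greater than $1$ if $\delta=\partial_\sigma$.

\begin{thm}\label{count}
Let $M$ be an $\eta$-bounded connection. Then $c$ is bijective in degree $0$. In degree $1$, it is injective and its cokernel has dimension $\kappa\rk M$.
\end{thm}

\begin{proof}
By lemma \ref{simple}, the module $M$ is torsion free, and therefore projective. Since $f\ne0$, we have $H^0_\vartheta(M)=H^0_{\dR}(M)$, and there is an exact sequence
\[
0\to H^1_{\dR}(M)\overset\varepsilon\longrightarrow H^1_\vartheta(M)\to M/fM\to0.
\]
The closed submodule $fM=\varepsilon(\Omega^1(M))$ is stable under $\sigma'$. If $s$ is fixed by $\sigma'$ modulo $fM$, then $L(\sigma')(s)$ is congruent to $s$ and its class in $H^1_\vartheta(M)$ is invariant. So the sequence stays exact on invariants. By proposition \ref{lazard}, it remains to compute the dimension of $(M/fM)^{\sigma'}$.

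By \eqref{swap}, multiplication by $h$ identifies this space with $(hM/\ell M)^\sigma$. By \eqref{ell}, $\sigma$ acts on $M/\ell M$ with finite order. It acts trivially on $M/hM$. Therefore
\[
\dim(hM/\ell M)^\sigma=\dim(M/\ell M)^\sigma-\rk M\cdot\dim A/hA.
\]
The module $M/\ell M$ is the direct sum of its localizations at the periodic points, which are permuted by $\sigma$. Let $O$, $n$, $a$, $\lambda$ be as in the definition, $\mathfrak m$ the ideal of $a$, and $b=\ord_a\ell$. The contribution of $O$ is the space of $\sigma^n$-invariants of $M/\mathfrak m^bM$. Since $(\sigma^n-1)M\subset g_nM\subset\mathfrak mM$, the map $\sigma^n$ acts on $\mathfrak m^iM/\mathfrak m^{i+1}M$ as $\lambda^i$. The action being of finite order, the contribution has dimension
\[
\rk M\cdot\#\{0\le i<b:\lambda^i=1\}.
\]
For $m\ge1$, we have $nm\,\ell=\log(\sigma^{nm})(x)=g_{nm}f_{(nm)}$, and $f_{(nm)}(a)=L(\lambda^m)$ by \eqref{fixed}. If $\lambda$ is not a root of unity, then $L(\lambda)\ne0$ and $b=\ord_ag_n=1$. If $\lambda$ has order $e$, then $L(\lambda^e)=1$ and $b=\ord_ag_{ne}$. In both cases the cardinality above is $w(O)$.
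\end{proof}

\section{Convergence at the boundary}\label{secbd}

Here $R=K$ is arbitrary and $A$ is a domain. We take for $\Sigma$ the Shilov boundary of $A$. This is a finite set of multiplicative norms whose maximum is $|\cdot|_{\sup}$, and it is minimal with this property. Its elements are the unique preimages of the generic points of the reduction \cite[2.4.4]{Ber90}. We fix a radius $\eta=(|\cdot|_y,\eta_y)_{y\in\Sigma}$.

\begin{rmk}
For $\eta$ to be a radius, it is enough that $\sup_k|\partial^{[k]}(z)|_y\eta_y^k$ be finite for all $z$ and $y$. Indeed, this supremum is then a bounded multiplicative seminorm that dominates $|\cdot|_y$. It has the same reduction as $y$, so it is equal to $|\cdot|_y$.
\end{rmk}

Let $A_y$ be the completion of the fraction field of $A$ at $y$. For $z\ne0$, the Taylor series of $z$ has norm $|z|_y$ on the polydisc of radius $\eta_y$. This is the norm of its constant term, so its inverse has norm $|z|_y^{-1}$. Hence the $\partial_j$ extend to $A_y$, on which $\eta_y$ is a constant radius. Systems, connections and twisted connections extend to $A_y$ and to $M_y=A_y\otimes_AM$.

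If $M$ is finite projective, we write it as a direct summand of a free module. This gives norms $|\cdot|_y$ on the $M_y$, whose maximum defines the topology of $M$.

\begin{lem}\label{local}
An integrable connection on a finite projective module $M$ is $\eta$-bounded if and only if each $M_y$ is $\eta_y$-bounded.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Conversely, fix $y$ and choose $z\in A$ with $|z|_y>|z|_{y'}$ for all other $y'\in\Sigma$ and $z\ne0$. For $s\in M$, we have
\[
|z|_y^n\,|\partial^{[k]}(s)|_y\le C\|s\|\max_{y'}|z|_{y'}^n\eta_{y'}^{-k}.
\]
Taking $n$ large gives $|\partial^{[k]}(s)|_y\le C\|s\|\eta_y^{-k}$. Since $M$ spans $M_y$, the Leibniz formula concludes.
\end{proof}

\begin{thm}\label{boundary}
Fix a system with $\Delta\ne0$. A twisted connection on a finite projective module $M$ is the deformation of an $\eta$-bounded connection if and only if
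\begin{enumerate}
\item the twisted connection of $M_y$ is $\eta_y$-bounded for each $y\in\Sigma$, and
\item the operators $\sum_if^*_{ji}\nabla_iL(\sigma_{i,M})$, which are then defined on $M$, have image in $\Delta M$.
\end{enumerate}
The second condition is automatic if $\Delta$ is invertible.
\end{thm}

\begin{proof}
The conditions are necessary by lemma \ref{local}, theorem \ref{deform} and \eqref{cramer}. Assume the first one. By theorem \ref{deform} over the field $A_y$, each $M_y$ is the deformation of an $\eta_y$-bounded connection. The norms of the powers of $\sigma_{i,M}-1$ thus decrease geometrically on each $M_y$, and therefore on $M$. Hence $L(\sigma_{i,M})$ converges on $M$. By \eqref{cramer}, the $j$-th operator of the second condition is the restriction to $M$ of $\Delta\partial_j$, for each $y$. This condition therefore says that the connections of the $M_y$ all restrict to the same connection on $M$. It is $\eta$-bounded by lemma \ref{local}, and its deformation is the given twisted connection.
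\end{proof}

\begin{cor}\label{image}
Assume that $d=1$ and that the automorphism $\sigma$ of a small pair has infinite order. Let $M$ be a finite projective module with a $\sigma$-linear endomorphism $\sigma_M$. Then $\sigma_M$ is the action of $\sigma$ for an $\eta$-bounded connection on $M$, necessarily unique, if and only if
\begin{enumerate}
\item for all $y\in\Sigma$ and $s\in M_y$,
\[
\sup_n\ \eta_y^n\,\Bigl|\sum_{i=0}^n\frac{\sigma_M^i(s)}{\prod_{0\le j\le n,\,j\ne i}(\sigma^i(x)-\sigma^j(x))}\Bigr|_y<\infty,
\]
\item $(\sigma_M^n-1)M\subset(\sigma^n(x)-x)M$ for all $n\ge1$.
\end{enumerate}
It is enough to check the second condition for one $N$ with $\|\sigma^N-1\|<\omega$.
\end{cor}

\begin{proof}
We apply the theorem to the pair $(1,g_1)$ and to $\nabla=\sigma_M-1$. The determinant is $\ell=\log(\sigma)(x)$, and \eqref{ell} holds over any $K$. Uniqueness follows from theorem \ref{deform}. Over the field $A_y$, we may use instead the pair $(g_1,1)$ and the operator $g_1^{-1}(\sigma_M-1)$, without changing definition \ref{twbd}. Then $\nabla^{[n]}=g_n^{-1}(\sigma_M-1)\nabla^{[n-1]}$, so $\nabla^{[n]}(s)$ is the divided difference displayed above. By proposition \ref{growth}, our first condition is the first condition of the theorem.

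Assume that it holds. The second condition of the theorem reads $\log(\sigma_M)M\subset\ell M$. By proposition \ref{log} on each $M_y$, the operator $L(\sigma_M^N)$ has an inverse which is a convergent series in $\sigma_M^N-1$, and so it is bijective on $M$. Thus $\log(\sigma_M)M=(\sigma_M^N-1)M$, while $\ell M=g_NM$. Finally, a deformation satisfies the second condition for all $n$, because $\sigma^n-1=g_n\delta_{(n)}$.
\end{proof}

\section{Confluence}

We return to a general base $R$, and $\eta$ is now a positive real number. We assume that $A$ is $\eta\dagger$-convergent, and we are given $d$ pairs $(h_i,v_i)$ with
\[
\rho:=\max_{i,j}|h_iv_{ij}|_{\sup}<\eta.
\]
By lemma \ref{renorm}, they form a system for each constant radius $\eta'$ with $\rho<\eta'<\eta$. The operators $\sigma_i$, $\delta_i$, $\vartheta_i$, the determinant and the comparison map are given by series that depend neither on $\eta'$ nor on the norm. We call a twisted connection \emph{$\eta\dagger$-convergent} if it is $\eta'$-bounded for all such $\eta'$. We write $\nabla\Mod^{(\eta\dagger)}(A/R)$ and $\nabla_\sigma\Mod^{(\eta\dagger)}(A/R)$ for the categories of $\eta\dagger$-convergent connections and twisted connections.

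\begin{thm}[Confluence]\label{main}
Let $K$ be a non trivially valued complete ultrametric field of characteristic zero and $R$ an affinoid $K$-algebra. Let $A$ be a smooth affinoid $R$-algebra which is $\eta\dagger$-convergent for \'etale coordinates $x_1,\dots,x_d$. Consider a commuting system with $\rho<\eta$, and let $\Delta$ be its determinant.
\begin{enumerate}
\item If $\Delta$ is non zero in every fibre component, then deformation is an equivalence
\[
\nabla\Mod^{(\eta\dagger)}(A/R)\simeq\nabla_\sigma\Mod^{(\eta\dagger)}(A/R).
\]
\item The map $H^*_{\dR}(M)\to H^*_\delta(M)$ is bijective for every $\eta\dagger$-convergent $M$ if and only if $\Delta$ is invertible.
\item For a split system, $\Delta$ is invertible if and only if all twisted integers are. In this case, a twisted connection is $\eta\dagger$-convergent if and only if the $\nabla_i$ commute and $\|\nabla^{[k]}(s)\|\eta'^{|k|}\to0$ for all $s$ and all $\eta'<\eta$.
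\item If $d=1$ and $\delta=\partial_\sigma$, then deformation is an equivalence if and only if there is no fibre component on which $\sigma$ has finite order greater than $1$.
\end{enumerate}
\end{thm}

\begin{proof}
A connection is $\eta\dagger$-convergent if and only if it is $\eta'$-bounded for all $\rho<\eta'<\eta$. The first assertion follows from lemma \ref{simple} and theorem \ref{deform}: by full faithfulness, the connections obtained for different $\eta'$ coincide. The second one is theorem \ref{cohom}, since fibre components are $\eta\dagger$-convergent. The third one follows from propositions \ref{integers} and \ref{growth}.

For the last one, let $B$ be a fibre component. If $\sigma$ is the identity of $B$, then $(n)_\sigma=n$ in $B$. If it has infinite order on $B$, then $g_n=h\cdot(n)_\sigma$ is non zero in $B$. In both cases, $\Delta$ is non zero in $B$ by proposition \ref{integers}. So the condition is sufficient. Assume now that $\sigma$ has finite order $n>1$ on $B$. Then $h\ne0$ in $B$. The coefficients of $Q(T)=\prod_{i=0}^{n-1}(T-\sigma^i(x))\in B[T]$ are fixed by $\sigma$, and therefore killed by $\delta$. If they were all killed by $\partial$, then applying $\partial^n$ to $Q(x)=0$ would give $n!=0$. Multiplication by one of them thus commutes with $\delta$ but not with $\partial$, and the functor is not full.
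\end{proof}

\begin{rmks}
\begin{enumerate}
\item For $d=1$ and $\sigma(x)=qx+b$, we recover theorem 7.6 of \cite{LQ17}, and we see that its hypothesis on $q$-integers is necessary, when read in $A$.
\item The inequality $\rho<\eta$ must be strict. It is the standing assumption of section 7 of \cite{LQ17}, although theorem 7.6 there is written with $\rho\le\eta$. Let $p>0$, $A=K\{x\}$ and $\sigma(x)=x+b$ with $|b|=\eta<1$. The connection $\partial(s)=\lambda s$ with $|b\lambda|=\omega$ is $\eta\dagger$-convergent. But the series $\sum(b\lambda)^k/k!$ that should define $\sigma(s)$ diverges, since its terms of index $p^n$ have absolute value $\omega$.
\item Characteristic zero is needed for the comparison of extensions, even when all $q$-integers are invertible. Let $K=\mathbb F_p((t))$, $A=K\{x,1/x\}$ and $\sigma(x)=qx$ with $q=1+t$. Consider the extension of $A$ by $A$ given by $\sigma(s_1)=s_1$ and $\sigma(s_2)=s_2+s_1$. If it came from a stratification of radius greater than $|t|$, the Taylor series $F$ of $s_2$ at $x=1$ would satisfy $F(q^n-1)=s_2+ns_1$ for all $n$. Then $F-s_2$ would have the infinitely many zeros $q^{pn}-1$ in the closed disc of radius $|t|$. It would vanish, which contradicts the case $n=1$.
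\item The first assertion does not use commutation. We have no cohomological statement for systems that do not commute. For systems that are not split, we describe convergence through solutions, and not by a growth condition.
\end{enumerate}
\end{rmks}

\begin{xmps}
\begin{enumerate}
\item Let $A=K\{x\}$ and $\sigma(x)=x+h(x)$, where $h$ is any series with $|h|_{\sup}<\omega$. By proposition \ref{integers}, applied with the Gauss norm and the radius $1$, the twisted integers are invertible. So for $|h|_{\sup}<\eta\le1$, deformation to $\partial_\sigma$ is an equivalence that preserves cohomology. The constant $\omega$ is optimal when $p>0$, as $\sigma(x)=\zeta_px$ shows.
\item Let $K=\mathbb C_2$, $A=K\{x\}$, $\eta=1$ and $\sigma(x)=x+bx^2$ with $|2|^{1/2}\le|b|<1$. This automorphism has infinite order, so deformation is an equivalence. However, $(2)_\sigma=2+2bx+b^2x^2$ vanishes at the points $(-1\pm\sqrt{-1})/b$, which form an orbit of length $2$. Hence $\kappa\ge1$, and $H^1_{\dR}(M)\to H^1_{\partial_\sigma}(M)$ is not surjective for any $M\ne0$.
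\item Let $A=K\{x_1^{\pm1},\dots,x_d^{\pm1}\}$ and $\sigma_i(x_j)=q_{ij}x_j$, with $q_{ij}\in K$ and $|q_{ij}-1|<\eta\le1$. Taking $h_i=1$, we find $\Delta=x_1\cdots x_d\det(\log q_{ij})$. Thus $H^*_{\dR}(M)\to H^*(\mathbb Z^d,M)$ is bijective for all $\eta\dagger$-convergent $M$ if and only if the regulator $\det(\log q_{ij})$ is non zero.
\end{enumerate}
\end{xmps}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{ELW99}
\bibitem[AD04]{AD04} Y. Andr\'e and L. Di Vizio. $q$-difference equations and $p$-adic local monodromy. \emph{Ast\'erisque} 296 (2004).
\bibitem[AW23]{AW23} K. Ardakov and S. Wadsley. Global sections of equivariant line bundles on the $p$-adic upper half plane. arXiv:2312.12395.
\bibitem[Ber90]{Ber90} V. Berkovich. \emph{Spectral theory and analytic geometry over non-Archimedean fields}. American Mathematical Society, 1990.
\bibitem[BGR84]{BGR84} S. Bosch, U. G\"untzer and R. Remmert. \emph{Non-Archimedean analysis}. Springer, 1984.
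\bibitem[ELW99]{ELW99} S. Evens, J.-H. Lu and A. Weinstein. Transverse measures, the modular class and a cohomology pairing for Lie algebroids. \emph{Quart. J. Math.} 50 (1999).
\bibitem[Hou23]{Hou23} P. Hou\'edry. Twisted calculus in several variables. arXiv:2309.13277.
\bibitem[Laz65]{Laz65} M. Lazard. Groupes analytiques $p$-adiques. \emph{Publ. Math. IH\'ES} 26 (1965).
\bibitem[Liv71]{Liv71} A. N. Liv\v sic. Homology properties of Y-systems. \emph{Math. Notes} 10 (1971).
\bibitem[LQ17]{LQ17} B. Le Stum and A. Quir\'os. Twisted calculus on affinoid algebras. arXiv:1712.03745.
\bibitem[Lub94]{Lub94} J. Lubin. Nonarchimedean dynamical systems. \emph{Compositio Math.} 94 (1994).
\bibitem[Poo14]{Poo14} B. Poonen. $p$-adic interpolation of iterates. \emph{Bull. London Math. Soc.} 46 (2014).
\bibitem[Pul08]{Pul08} A. Pulita. $p$-adic confluence of $q$-difference equations. \emph{Compositio Math.} 144 (2008).
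\bibitem[Pul17]{Pul17} A. Pulita. Infinitesimal deformation of $p$-adic differential equations on Berkovich curves. \emph{Math. Ann.} 368 (2017).
\bibitem[Riv03]{Riv03} J. Rivera-Letelier. Dynamique des fonctions rationnelles sur des corps locaux. \emph{Ast\'erisque} 287 (2003).
\bibitem[RR22]{RR22} J. Rodrigues Jacinto and J. E. Rodr\'iguez Camargo. Solid locally analytic representations of $p$-adic Lie groups. arXiv:2110.11916.
\end{thebibliography}

\end{document}
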